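\documentclass{amsart}

\usepackage[letterpaper,hmargin=1.4in,vmargin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\K}{\Bbbk}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\us}[1]{{{\uparrow}#1}}
\newcommand{\ds}[1]{{{\downarrow}#1}}
\newcommand{\sgl}[1]{\mathrm{gl.dim}_{\mathrm{sprd}}(#1)}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\width}{width}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem*{known}{Stabilization theorem}
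\theoremstyle{definition}
\newtheorem{eg}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title[Stabilization of the spread-global dimension: a short proof]{A short proof of the stabilization of the spread-global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanchette, Desrochers, Hanson, and Scoccola proved that, for a fixed finite poset $\cq$, the spread-global dimension of $[k]\times\cq$ is bounded independently of $k$, and that it reaches its largest value by $k=1+4|\cq|$ when $\cq$ is a grid.
We give a short, self-contained proof of both statements.
It rests on one bimodule resolution of the endomorphism algebra of the spread representations, built from chain complexes of simplices.
The proof also finds the stable value: for every connected $\cq$, it is $2|\cq|-2$, and it is reached once $k$ is twice the height of $\cq$.
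\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and problem statement}
We work over an arbitrary field $\K$. All posets are non-empty, and $[k]=\{0<\dots<k-1\}$. A \emph{grid poset} is a product of finitely many total orders.

\smallskip\noindent\textbf{Spread-resolutions.}
The poset representations that arise in persistence theory can rarely be classified. One way to study them is to resolve them by \emph{spread representations} (also called interval modules), which are the indicator representations of convex, connected subsets \cite{AENY23,BBH24}. The \emph{spread-global dimension} $\sgl{\cp}$ measures how long such resolutions over a poset $\cp$ have to be.

\smallskip\noindent\textbf{Stabilization.}
Asashiba, Escolar, Nakashima, and Yoshiwaki showed that this dimension is finite for finite posets. They conjectured that $\sgl{[k]\times[m]}$ does not depend on $k$ once $k\geq m+2$, and that its value is then $2$ if $m=2$ \cite[Conj.~4.11 and~4.12]{AENY23}. For a finite poset $\cq$, write
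\[
n_\cq\coloneqq\sup_{k\geq1}\,\sgl{[k]\times\cq}.
\]
Blanchette, Desrochers, Hanson, and Scoccola proved the following.

\begin{known}[{\cite[Thm.~C]{BDHS25}}]
The number $n_\cq$ is finite for all finite posets $\cq$. For a finite grid poset $\cg$, the supremum $n_\cg$ is attained at $k=1+4|\cg|$.
\end{known}

Aoki \cite{Aok26} later obtained an exact combinatorial formula for the spread-global dimension of a finite connected poset, and used it to settle both conjectures. His formula comes from a computation of all Ext groups between the simple modules of an endomorphism algebra. Our purpose is to show that the stabilization theorem needs neither this computation nor the comparison functors of \cite{BDHS25}.

\subsection{Contributions}
For a finite poset $\cp$, let
\[
\mu(\cp)\coloneqq\max\big\{\,|\min C|+|\max C| \;:\; C\subseteq\cp\text{ a spread}\,\big\},
\]
where $\min C$ and $\max C$ are the sets of minimal and maximal elements of $C$. Both are antichains, so $2\leq\mu(\cp)\leq2\width(\cp)$.

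\begin{restatable}{theoremx}{thmbound}\label{thm:bound}
Every finite poset $\cp$ satisfies $\sgl{\cp}\leq\mu(\cp)-2$. Equality holds if $\mu(\cp)$ is attained by a spread $C$ such that $C\setminus\min C$ and $C\setminus\max C$ are non-empty and connected.
\end{restatable}

Applying this to a diagonal band in $[k]\times\cq$ gives our main result.

\begin{restatable}{theoremx}{thmstable}\label{thm:stable}
Let $\cq$ be a finite poset. Let $c$ be the largest cardinality of a connected component of $\cq$, and $h$ the largest cardinality of a chain in $\cq$. Then
\[
\sgl{[k]\times\cq}\leq 2c-2\qquad\text{for all }k\geq1.
\]
Equality holds if $k\geq2h$, and also if $\cq$ is a grid poset and $k\geq h+2$. In particular, $n_\cq=2c-2$.
\end{restatable}

Since $1+4|\cq|\geq2h$, Theorem~\ref{thm:stable} contains the stabilization theorem, and extends its second assertion from grids to all finite posets. The case $\cq=[m]$ gives both conjectures.

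\begin{corollaryx}[cf.~\cite{Aok26}]\label{cor:conj}
If $k\geq m+2$, then $\sgl{[k]\times[m]}=2m-2$.
\end{corollaryx}

For completeness, we also derive the results of \cite{BDHS25} on infinite posets. Taking $\cq$ to be a point in the next statement gives \cite[Thm.~A]{BDHS25}, and taking $n=1$ gives \cite[Cor.~F]{BDHS25} and answers \cite[Question~1]{BDHS25}.

\begin{restatable}{theoremx}{thminfinite}\label{thm:infinite}
Let $\cp=\ct_1\times\dots\times\ct_n\times\cq$, where the $\ct_i$ are total orders and $\cq$ is a finite poset. Each $M\in\rep\cp$ has a finite spread-resolution, and $M$ is projective for the spread exact structure if and only if it is spread-decomposable. If $n=1$, then $\sgl{\cp}\leq n_\cq$.
\end{restatable}

\subsection{Overview of the approach and structure of the paper}
Section~\ref{sec:background} translates the problem into one about the global dimension of the endomorphism algebra $\Gamma$ of the sum of all spread representations.

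In Section~\ref{sec:bound}, we filter $\Gamma$ by the size of the image of a morphism. Each spread $C$ contributes the tensor product of a right module and a left module. The first is resolved by deleting subsets of $\min C$, and the second by deleting subsets of $\max C$. This gives every $\Gamma$-module a projective resolution of length at most $\mu(\cp)$. For the lower bound, we find a summand of the last term that does not occur in the preceding term.

Section~\ref{sec:stable} proves Theorem~\ref{thm:stable}. Section~\ref{sec:infinite} proves Theorem~\ref{thm:infinite}, and is not needed for the other results. The only outside facts we use are projectivization, the Krull--Schmidt theorem, the horseshoe lemma, and the K\"unneth formula over a field.

\subsection{Related work and other remarks}

\begin{rem}
The proof in \cite{BDHS25} moves radical approximations between grids of different sizes by Kan extension. It relies on the classification of spread-irreducible morphisms \cite{BBH25}, the monotonicity theorem of \cite{AET25}, and the finiteness theorem of \cite{AENY23}. None of these is used for Theorems~\ref{thm:bound} and~\ref{thm:stable}.
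\end{rem}

\begin{rem}
The closest earlier work is \cite{Aok26}. The filtration of $\Gamma$ that we use, and the description of its layers, are due to Aoki \cite[Sec.~3 and~4]{Aok26}, who obtains them from a Reedy structure. The modules in Lemma~\ref{lem:simplex} are his standard modules for $\Gamma$ and its opposite. His formula also implies the bound $2\width(\cp)-2$ at once, and Corollary~\ref{cor:conj} is a case of his formula for two-dimensional grids.

The simplification lies in the remaining steps. Aoki resolves a standard module using intersections of maximal proper connected upsets. He then computes standard--simple Ext groups by finding the homotopy types of certain simplicial complexes, and simple--simple Ext groups through a combinatorial model of a derived Hom complex. We index our resolutions by arbitrary sets of minimal or maximal elements, and allow their complements to be disconnected. Only full simplices then appear, and both bounds can be read off the terms of one complex, with no Ext computation. In exchange, we do not recover his exact formula for all posets, or the optimality of the threshold $m+2$. To our knowledge, the value of $n_\cq$ has previously been stated only for $\cq$ a chain.
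\end{rem}

\begin{rem}
Controlling global dimension through a chain of ideals is a classical method from the theory of quasi-hereditary algebras \cite{CPS88,DR89}. Resolutions indexed by the subsets of an antichain are also familiar; see \cite[Thm.~2.2]{IM22} and, in relative homological algebra over posets, \cite{CGRST}. Section~\ref{sec:infinite} is an elementwise version of the rounding argument of \cite[Sec.~3]{BDHS25} and \cite[Sec.~4]{AT25}, and we claim no novelty for that method.
\end{rem}

\section{Background}\label{sec:background}

Both lemmas in this section are known. We include their short proofs.

\subsection{Spread representations}
A \emph{representation} of a poset $\cp$ is a functor from $\cp$ to $\K$-vector spaces, and $\rep\cp$ is the category of finitely presented ones. For finite $\cp$, these are the finite-dimensional representations. We write $\us X$ and $\ds X$ for the upset and the downset generated by $X\subseteq\cp$.

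A subset $X$ is \emph{convex} if $x\leq y\leq z$ with $x,z\in X$ forces $y\in X$. It is \emph{connected} if its comparability graph is non-empty and connected. A \emph{spread} is a subset with both properties. For convex $X$, the representation $\K_X$ is $\K$ on $X$ and $0$ elsewhere, with identity maps inside $X$. It is the direct sum of the \emph{spread representations} $\K_Z$, where $Z$ runs over the connected components of $X$. In particular $\K_\emptyset=0$.

Let $X$ and $Y$ be convex. A morphism $\K_X\to\K_Y$ amounts to a function $\varphi:\cp\to\K$ that vanishes outside $X\cap Y$ and satisfies
\begin{equation}\label{eq:natural}
\varphi(x)=\varphi(y)\qquad\text{whenever } x\leq y,\ x\in X,\ y\in Y.
\end{equation}
Composition is pointwise multiplication. It follows that $\End(\K_S)=\K$ for a spread $S$. It also follows that, if $Z$ is both a downset of $X$ and an upset of $Y$, its indicator function is a morphism $\one_Z:\K_X\to\K_Y$.

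\begin{lem}[cf.~{\cite[Prop.~5.5]{BBH24}}]\label{lem:basis}
Let $X,Y$ be convex subsets of a finite poset. Then $\Hom(\K_X,\K_Y)$ has a basis consisting of the $\one_Z$, where $Z$ runs over the spreads that are downsets of $X$ and upsets of $Y$. The expansion of a morphism involves only spreads contained in its support.
\end{lem}

\begin{proof}
By \eqref{eq:natural}, the support of a morphism $\varphi$ is a downset of $X$ and an upset of $Y$, and $\varphi$ is constant on each of its components. These components are spreads as in the statement, and $\varphi$ is a linear combination of their indicator functions. Each $Z$ in the statement is connected and is closed under comparability within $X\cap Y$, so it is a component of $X\cap Y$. Distinct $Z$ are therefore disjoint, which gives linear independence.
\end{proof}

\subsection{Spread-resolutions and projectivization}
A representation is \emph{spread-decomposable} if it is a finite direct sum of finitely presented spread representations. A \emph{spread-resolution} of $M\in\rep\cp$ is an exact sequence
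\[
\cdots\to X_1\to X_0\to M\to0
\]
with each $X_i$ spread-decomposable, which stays exact under $\Hom(X,-)$ for all spread-decomposable $X$. The \emph{spread exact structure} consists of the short exact sequences in $\rep\cp$ that stay exact under the same functors. The \emph{spread-dimension} of $M$ is the least length of a spread-resolution of $M$, and $\sgl{\cp}$ is the supremum of these numbers.

Now let $\cp$ be finite, and put
\[
G\coloneqq\bigoplus_{S\text{ spread}}\K_S,\qquad \Gamma\coloneqq\End(G),\qquad H\coloneqq\Hom(G,-).
\]
The functor $H$ takes values in finite-dimensional right $\Gamma$-modules. By projectivization \cite[Ch.~II, Prop.~2.1]{ARS95}, it restricts to an equivalence from the spread-decomposable representations to the finite-dimensional projective modules. Moreover, $\Hom(X,M)\cong\Hom_\Gamma(HX,HM)$ whenever $X$ is spread-decomposable.

\begin{lem}[Auslander; see {\cite[Lem.~2.1]{EHIS04}}]\label{lem:auslander}
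We have $\sgl{\cp}=\max\{0,\gldim\Gamma-2\}$.
\end{lem}

\begin{proof}
The functor $H$ sends spread-resolutions of $M$ to projective resolutions of $HM$. Conversely, a resolution of $HM$ by finite-dimensional projectives is the image of a complex $X_\bullet\to M$ with each $X_i$ spread-decomposable. This complex is exact, because $\Hom(\K_{\us p},-)$ is evaluation at $p$ and $\us p$ is a spread. So the spread-dimension of $M$ is the projective dimension of $HM$.

For $n\geq0$, we have $\gldim\Gamma\leq n+2$ if and only if every kernel of a map between finite-dimensional projective modules has projective dimension at most $n$. These kernels are exactly the modules $HM$. Indeed, $H$ is left exact, and every $M$ is the kernel of a map between injective representations, which are sums of the spread representations $\K_{\ds p}$.
\end{proof}

\section{Bounding global dimension with a bimodule resolution}\label{sec:bound}

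In this section $\cp$ is finite, and $\otimes$ means $\otimes_\K$. For convex $X\subseteq\cp$, set
\[
R(X)\coloneqq\Hom(G,\K_X),\qquad L(X)\coloneqq\Hom(\K_X,G).
\]
If $S$ is a spread and $e_S\in\Gamma$ is the projection onto $\K_S$, then $R(S)\cong e_S\Gamma$ and $L(S)\cong\Gamma e_S$. These are indecomposable projective right and left modules, and different spreads give non-isomorphic modules. In general, $R(X)$ and $L(X)$ are the direct sums of these modules over the components of $X$.

We give $R(X)$, $L(X)$, and $\Gamma$ the bases of Lemma~\ref{lem:basis}. A basis element is a morphism $\one_Z$ together with its source and target.

\subsection{Two one-sided resolutions}
For a spread $C$, let $\overline R(C)$ and $\overline L(C)$ be the quotients of $R(C)$ and $L(C)$ by the span of the basis elements $\one_Z$ with $Z\neq C$. Thus $\overline R(C)$ has as a basis the surjections $\one_C:\K_T\to\K_C$, and $\overline L(C)$ has as a basis the inclusions $\one_C:\K_C\to\K_S$, where $T$ and $S$ are spreads.

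\begin{lem}\label{lem:simplex}
The spaces $\overline R(C)$ and $\overline L(C)$ are quotient modules of $R(C)$ and $L(C)$. They have projective resolutions whose terms in degree $i$ are, respectively,
\[
\bigoplus_{I\subseteq\min C,\ |I|=i}R(C\setminus I)
\qquad\text{and}\qquad
\bigoplus_{J\subseteq\max C,\ |J|=i}L(C\setminus J).
\]
\end{lem}

\begin{proof}
For $I\subseteq\min C$, the set $C\setminus I$ is an upset of $C$. The inclusion $\K_{C\setminus I}\to\K_C$ identifies $R(C\setminus I)$ with the submodule of $R(C)$ spanned by the basis elements $\one_Z$ with $Z\cap I=\emptyset$. Enumerate $\min C$. If $a$ is the $j$th element of $I$, map $R(C\setminus I)$ to $R(C\setminus(I\setminus\{a\}))$ by $(-1)^{j-1}$ times the inclusion. This defines a complex of projective modules with the stated terms.

As a complex of vector spaces, it has one direct summand for each basis element $\one_Z$ of $R(C)$. That summand has a basis indexed by the subsets $I$ of $(\min C)\setminus Z$, and it is the augmented chain complex of the full simplex on this set. It is exact unless the set is empty, in which case it is $\K$ in degree $0$. Since $Z$ is an upset of $C$, it contains $\min C$ only when $Z=C$. Hence the complex resolves $\overline R(C)$.

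The argument for $\overline L(C)$ is the same. The surjection $\K_C\to\K_{C\setminus J}$ identifies $L(C\setminus J)$ with the span of the $\one_Z\in L(C)$ with $Z\cap J=\emptyset$, and a downset of $C$ that contains $\max C$ is all of $C$.
\end{proof}

\subsection{A resolution of every module}
By a \emph{triple of degree $n$} we mean a triple $(C,I,J)$, where $C$ is a spread, $I\subseteq\min C$, $J\subseteq\max C$, and $|I|+|J|=n$. There are no triples of degree greater than $\mu(\cp)$.

\begin{prop}\label{prop:resolution}
Every right $\Gamma$-module $N$ has a projective resolution $F_\bullet$ with
\[
F_n=\bigoplus_{(C,I,J)\text{ of degree }n}\big(N\otimes_\Gamma L(C\setminus J)\big)\otimes R(C\setminus I).
\]
\end{prop}

\begin{proof}
Let $\Gamma_r\subseteq\Gamma$ be the span of the basis elements $\one_C:\K_T\to\K_S$ with $|C|\leq r$, so that $\Gamma_0=0$ and $\Gamma_{|\cp|}=\Gamma$. A composite $\one_Z\circ\one_{Z'}$ is supported in $Z\cap Z'$. By Lemma~\ref{lem:basis}, each $\Gamma_r$ is therefore a two-sided ideal.

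Let $C$ be a spread with $|C|=r$. Composition is a bimodule map $L(C)\otimes R(C)\to\Gamma_r$, and it sends $\one_Z\otimes\one_{Z'}$ into $\Gamma_{r-1}$ unless $Z=Z'=C$. So we get a bimodule map
\[
\bigoplus_{|C|=r}\overline L(C)\otimes\overline R(C)\longrightarrow\Gamma_r/\Gamma_{r-1}.
\]
It is bijective on bases: each basis element $\one_C:\K_T\to\K_S$ of the target comes from exactly one pair of basis elements, namely $\K_C\hookrightarrow\K_S$ and $\K_T\twoheadrightarrow\K_C$.

By the K\"unneth formula \cite[Thm.~3.6.3]{Wei94}, the tensor product over $\K$ of the two resolutions in Lemma~\ref{lem:simplex} resolves $\overline L(C)\otimes\overline R(C)$. Its terms are projective bimodules, being summands of sums of copies of $\Gamma\otimes\Gamma$. The horseshoe lemma \cite[Lem.~2.2.8]{Wei94} says that projective resolutions of a submodule and of the quotient can be combined into one of the module, with the direct sums of their terms as its terms. Applying it along the filtration, we obtain a bimodule resolution $B_\bullet\to\Gamma$ with
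\[
B_n=\bigoplus_{(C,I,J)\text{ of degree }n}L(C\setminus J)\otimes R(C\setminus I).
\]
As a complex of left modules, $B_\bullet\to\Gamma\to0$ is bounded, exact, and made of projectives, so it splits. It therefore stays exact under $N\otimes_\Gamma-$, and we take $F_\bullet=N\otimes_\Gamma B_\bullet$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}

\thmbound*

\begin{proof}
Write $\mu=\mu(\cp)$. Proposition~\ref{prop:resolution} gives $\gldim\Gamma\leq\mu$, and the inequality follows from Lemma~\ref{lem:auslander}.

Now let $C$ be as in the second assertion, and put $A=\min C$ and $B=\max C$. Since $C$ is connected and has more than one element, each of its elements is comparable to another. Hence $A\cap B=\emptyset$, each element of $A$ lies below an element of $C\setminus A$, and each element of $B$ lies above an element of $C\setminus B$.

Let $N$ be the simple right module attached to the spread $C\setminus B$. Thus $Ne_S$ is $\K$ for $S=C\setminus B$, and is $0$ for every other spread $S$. It follows that $N\otimes_\Gamma L(X)$ is non-zero exactly when $C\setminus B$ is a component of $X$. Consider the resolution $F_\bullet$ of $N$ from Proposition~\ref{prop:resolution}. The indecomposable module $R(C\setminus A)$ is a summand of $F_n$ if and only if there is a triple $(D,I,J)$ of degree $n$ such that
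\[
C\setminus A\text{ is a component of }D\setminus I,\qquad C\setminus B\text{ is a component of }D\setminus J.
\]
One such triple is $(C,A,B)$, of degree $\mu$. For any such triple, $D$ contains $(C\setminus A)\cup(C\setminus B)=C$. An element of $A$ lies outside the component $C\setminus A$ but is comparable to one of its elements, so it cannot belong to $D\setminus I$. Thus $A\subseteq I$. Likewise $B\subseteq J$, and so the triple has degree at least $\mu$.

We conclude that $R(C\setminus A)$ is a summand of $F_\mu$ and not of $F_{\mu-1}$. The differential $F_\mu\to F_{\mu-1}$ is injective, because $F_{\mu+1}=0$, and by Krull--Schmidt it does not split. So $N$ has projective dimension $\mu$. Hence $\gldim\Gamma=\mu$, and Lemma~\ref{lem:auslander} finishes the proof.
\end{proof}

\section{Stabilization of the spread-global dimension}\label{sec:stable}

\thmstable*

\begin{proof}
The projection $[k]\times\cq\to\cq$ maps each spread into a single component of $\cq$, and it is injective on antichains. Hence $\mu([k]\times\cq)\leq2c$, and Theorem~\ref{thm:bound} gives the inequality.

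For the equality, fix a component $\cq_0$ with $c$ elements. For $q\in\cq_0$, let $r(q)$ be the largest cardinality of a chain lying strictly below $q$. Then $r:\cq_0\to[h]$ is strictly increasing. Let $d$ be the maximum of $r(q')-r(q)$ over the pairs in $\cq_0$ with $q'$ covering $q$, or $0$ if there are none. We always have $d\leq h-1$. For a grid poset we have $d\leq1$, since $r$ is then the sum of the coordinates. So either hypothesis on $k$ gives $k-h-1\geq d$.

For $h-1\leq a\leq b\leq k-1$, consider the band
\[
C[a,b]\coloneqq\{(t,q)\in[k]\times\cq_0 \;:\; a\leq t+r(q)\leq b\}.
\]
Its fiber over $q\in\cq_0$ is the chain $a-r(q)\leq t\leq b-r(q)$, and all these values of $t$ lie in $[k]$. Since $t+r(q)$ is strictly increasing, the band is convex, its set of minimal elements is $C[a,a]$, and its set of maximal elements is $C[b,b]$. Each of these two sets has $c$ elements. If $b-a\geq d$, the band is also connected. Indeed, when $q'$ covers $q$, the comparable points $(a-r(q),q)$ and $(a-r(q),q')$ both lie in it, and they join the fibers over $q$ and $q'$.

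Take $C=C[h-1,k-1]$. This is a spread with $|\min C|+|\max C|=2c$, so it attains $\mu([k]\times\cq)=2c$. The sets
\[
C\setminus\min C=C[h,k-1]\qquad\text{and}\qquad C\setminus\max C=C[h-1,k-2]
\]
are connected, because $k-h-1\geq d$. By Theorem~\ref{thm:bound}, $\sgl{[k]\times\cq}=2c-2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
The poset $[m]$ is a grid poset with $c=h=m$.
\end{proof}

\begin{eg}
In $[4]\times[2]$, the band $C$ consists of the six marked points below, where the order increases rightwards and upwards:
\[
\begin{matrix}
A&\bullet&B&\cdot\\
\cdot&A&\bullet&B
\end{matrix}
\]
Deleting the two minimal elements $A$, or the two maximal elements $B$, leaves a connected set. So the spread-global dimension is $2+2-2=2$.
\end{eg}

\section{Infinite posets}\label{sec:infinite}

\thminfinite*

\begin{proof}
Present $M$ by finitely many representations $\K_{\us p}$. Choose finite non-empty subsets $\ct_i'\subseteq\ct_i$ such that $\cp'=\ct_1'\times\dots\times\ct_n'\times\cq$ contains all these points $p$. Let $f:\us{\cp'}\to\cp'$ round the $i$th coordinate down to $\ct_i'$ for each $i$, and keep the coordinate in $\cq$. Taking maxima in the first $n$ coordinates shows the following:
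\begin{enumerate}
\item any two points of a fiber of $f$ have an upper bound in that fiber;
\item if $f(x)\leq p$ in $\cp'$, then $p=f(y)$ for some $y\geq x$.
\end{enumerate}

For $N\in\rep\cp'$, let $EN$ be $N\circ f$ on $\us{\cp'}$ and zero elsewhere. The functor $E$ is exact, and sends $\K_{\us p}$ to $\K_{\us p}$ for $p\in\cp'$. So it takes values in $\rep\cp$. Moreover, $M\cong EM'$, where $M'$ is presented over $\cp'$ by the same matrix as $M$. For convex $X\subseteq\cp'$ we have $E\K_X=\K_{f^{-1}(X)}$. If $X$ is connected, then so is $f^{-1}(X)$, because $f(x)\leq x$. Hence $E$ preserves spread representations.

We claim that any $g:\K_S\to EN$, with $S$ a spread of $\cp$, factors through $Eg'$ for some convex $X\subseteq\cp'$ and some $g':\K_X\to N$. Let $U=\us S\cap\us{\cp'}$. For $x\in U$, let $g_x\in N(f(x))$ be the image of $1$ if $x\in S$, and $0$ otherwise. These vectors are compatible with the structure maps. By (1), $g_x$ depends only on $f(x)$; call it $g'_{f(x)}$. By (2), $f(U)$ is an upset of $\cp'$, and the vectors $g'_p$ are again compatible. So $X=\{p\in f(U):g'_p\neq0\}$ is convex, and the $g'_p$ define a morphism $g':\K_X\to N$. The support of $g$ is $Z=U\cap f^{-1}(X)$, which is a downset of $S$ and an upset of $f^{-1}(X)$. Then $g=Eg'\circ\one_Z$, proving the claim.

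By Theorem~\ref{thm:bound}, $M'$ has a spread-resolution $X_\bullet\to M'$ of length at most $\sgl{\cp'}<\infty$. Apply the claim with $N$ equal to the image of one of the maps $X_i\to X_{i-1}$, where $X_{-1}=M'$. The resulting $g'$ lifts to $X_i$, so $g$ lifts to $EX_i$. Thus $EX_\bullet\to M$ is a spread-resolution. When $n=1$, its length is at most $n_\cq$.

Finally, spread-decomposable representations are projective for the spread exact structure by definition. If $M$ is projective for it, then $EX_0\to M$ splits, and $M$ is spread-decomposable by Krull--Schmidt.
\end{proof}

\end{document}
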